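\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\eps{\varepsilon}

\begin{document}
\title[Quotients of surface groups via the quaternion group]{Quotients of surface groups and homology of finite covers via the quaternion group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of a theorem of Koberda and Santharoubane: the fundamental group of a compact orientable surface of negative Euler characteristic has a linear representation with infinite image in which all simple loops have finite order. The same argument produces a finite cover whose rational homology is not spanned by lifts of simple closed curves. We use the quaternion group of order eight to merge mod $2$ cohomology classes, two at a time, until a single class is nonzero on all such lifts.
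\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main results}
Let $S=S_{g,n}$ be the compact connected orientable surface of genus $g$ with $n$ boundary components. A nontrivial element of $\pi_1(S)$ is \emph{simple} if it is freely homotopic to an embedded circle, which may be parallel to the boundary. The set of simple elements is invariant under conjugation. We assume throughout that $\chi(S)<0$, which is to say that $(g,n)$ is not $(0,0)$, $(0,1)$, $(0,2)$ or $(1,0)$.

Our purpose is to give a simple proof of the following result, which over $\C$ is the main theorem of \cite{KS}.

\begin{thm}\label{thm:main}
For some $d$, there is a representation \[\rho\colon\pi_1(S)\to\GL_d(\Z)\subset\GL_d(\C)\] with the following properties:
\begin{enumerate}
\item The group $\rho(\pi_1(S))$ is infinite.
\item The matrix $\rho(\gamma)$ has finite order for every simple $\gamma\in\pi_1(S)$.
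\end{enumerate}
\end{thm}

For a finite index subgroup $\Lambda<\pi_1(S)$ and $\gamma\in\pi_1(S)$, write $\gamma_\Lambda$ for the first positive power of $\gamma$ which lies in $\Lambda$. Every power of $\gamma$ in $\Lambda$ is a power of $\gamma_\Lambda$. If $S'\to S$ is the cover corresponding to $\Lambda$, let $H_1^s(S',\Z)\subseteq H_1(S',\Z)$ be generated by the classes of the elements $\gamma_\Lambda$ with $\gamma$ simple. We also obtain the second theorem of \cite{KS}, in the stronger rational form due to \cite{MP} and \cite{Kl}.

\begin{thm}\label{thm:homology}
There is a finite regular cover $S'\to S$ for which $H_1^s(S',\Z)$ has infinite index in $H_1(S',\Z)$.
\end{thm}

Both results follow quickly from a statement about one mod $2$ class.

\begin{thm}\label{thm:odd}
There are a finite index subgroup $\Lambda<\pi_1(S)$ and a homomorphism $\eps\colon\Lambda\to\F_2$ such that $\eps(\gamma_\Lambda)=1$ for every simple $\gamma\in\pi_1(S)$.
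\end{thm}

To prove Theorem \ref{thm:odd}, we start with a cover on which finitely many classes together detect the lifts of all simple loops. In the quaternion group, each of $\pm i,\pm j,\pm k$ squares to $-1$. This lets us replace two of the classes by one, at the cost of passing to a further cover of degree four, and we repeat until one class is left. We then let $\Lambda$ act on the line so that the elements with $\eps=1$ are reflections, and induce this action to $\pi_1(S)$.

\subsection{Notes and references}
Koberda and Santharoubane \cite{KS} proved Theorem \ref{thm:main} over $\C$ using quantum $\mathrm{SO}(3)$ representations of mapping class groups, answering a question of Kisin and McMullen. They attribute the case of the free group of rank two to Gabber.

Two later arguments avoid quantum topology. Malestein and Putman \cite{MP} proved Theorems \ref{thm:main} and \ref{thm:homology} for $n\geq 1$, using free restricted Lie algebras. Klukowski \cite{Kl} simplified their construction by means of the Magnus embedding and extended it to closed surfaces. His is the closest earlier work, and the simplest earlier treatment of the closed case known to us. It chooses a homogeneous polynomial over $\F_p$ with no nontrivial zero, and realizes it through the $p^k$-th power map of a finite $p$-group. The surface relation is accommodated, for $p$ odd, by mapping the genus two group into a quaternion algebra over a power series ring. The Chevalley--Weil formula then gives the homological statement, from which the representation is derived.

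The proof below needs no polynomials, Lie algebras, power series or Chevalley--Weil formula. Its only nonabelian finite group has order eight, and its topological inputs are the classification of simple closed curves and the mod $2$ intersection form. The new step is Lemma \ref{lem:merge}, together with the observation that it can be iterated.

As in \cite{MP}, the image of our representation is virtually abelian. The quantum representations have two further features which are not part of Theorem \ref{thm:main}, and which we do not recover: their images contain nonabelian free groups, and their dimensions are at most exponential in the genus (cf.\ Subsection \ref{subsect:dimension}).

\section{Acknowledgements}
Several ideas used here come from earlier work. The plan of making a power of every relevant element into a central element seen by a character is that of Malestein and Putman, who build on Farb and Hensel \cite{FH}. They point out that the quaternion group accomplishes this for two generators \cite[\S 2.2]{MP}. The use of a preliminary cover to make lifts of simple loops homologically nontrivial appears in \cite{MP} and \cite{Kl}, and finite quotients which kill no simple loop were studied earlier, for instance in \cite{Liv}. The last section of \cite{KS} explains how a suitable finite cover yields a virtually abelian integral representation. Our variant of that step uses a standard construction of infinite dihedral quotients (cf.\ \cite[Theorem 2.1]{Lac}). No result of these papers is assumed below.

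\section{Background}
\subsection{Curves and the intersection form}\label{subsect:surfaces}
Let $Y$ be a closed orientable surface of genus $g\geq 2$. A \emph{standard presentation} of its fundamental group is one of the form
\[\pi_1(Y)=\langle a_1,b_1,\ldots,a_g,b_g\mid [a_1,b_1]\cdots[a_g,b_g]\rangle\]
obtained from the usual $4g$-gon. By the classification of simple closed curves \cite[\S 1.3]{FM}, for each simple $\gamma\in\pi_1(Y)$ there is a standard presentation in which $\gamma$ or $\gamma^{-1}$ is conjugate to
\begin{equation}\label{eq:types}
a_1\qquad\text{or}\qquad [a_1,b_1]\cdots[a_h,b_h]\quad\text{with } 1\leq h<g.
\end{equation}

We identify $H^1(Y,\F_2)$ with $\Hom(\pi_1(Y),\F_2)$. The cup product, evaluated on the fundamental class, is the alternating form
\begin{equation}\label{eq:form}
\alpha\cdot\beta=\sum_{s=1}^g\big(\alpha(a_s)\beta(b_s)+\alpha(b_s)\beta(a_s)\big)\in\F_2.
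\end{equation}
The Poincar\'e duals of simple closed curves span $H^1(Y,\F_2)$. If $p\colon Y'\to Y$ is a cover of degree $m$, then $p^*\alpha\cdot p^*\beta=m(\alpha\cdot\beta)$. If $\eta$ is dual to a simple closed curve $c$, then $p^*\eta$ is dual to $p^{-1}(c)$. Hence, for any $\eps\in H^1(Y',\F_2)$,
\begin{equation}\label{eq:transfer}
\eps\cdot p^*\eta=\sum_{\tilde c}\eps(\tilde c),
\end{equation}
where $\tilde c$ runs over the components of $p^{-1}(c)$.

\subsection{The quaternion group}
Let $Q_8=\{\pm1,\pm i,\pm j,\pm k\}$. Its center is $\{\pm1\}$, and every element outside the center has square $-1$. The quotient $Q_8/\{\pm1\}$ is isomorphic to $\F_2^2$ via $\pm i^xj^y\mapsto(x,y)$. Since $[i,j]=-1$ is central,
\begin{equation}\label{eq:comm}
[i^xj^y,\,i^{x'}j^{y'}]=(-1)^{xy'+x'y}.
\end{equation}

\section{Infinite image representations of surface groups}
In Subsections \ref{subsect:merge} and \ref{subsect:closed}, the surface $S$ is closed of genus $g\geq2$. Every finite index subgroup $\Lambda<\pi_1(S)$ is then the fundamental group of a closed surface of genus at least two, so $\Hom(\Lambda,\F_2)$ carries the form \eqref{eq:form}.

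\subsection{Merging two classes}\label{subsect:merge}
\begin{defn}
A \emph{detecting pair} $(\Lambda,W)$ consists of a finite index subgroup $\Lambda<\pi_1(S)$ and a subspace $W\subseteq\Hom(\Lambda,\F_2)$ such that, for each simple $\gamma\in\pi_1(S)$, some $\eta\in W$ satisfies $\eta(\gamma_\Lambda)=1$.
\end{defn}

Theorem \ref{thm:odd} asks for a detecting pair with $\dim W=1$.

\begin{lem}\label{lem:merge}
Let $(\Lambda,W)$ be a detecting pair, and suppose that $W$ contains linearly independent classes $\alpha,\beta$ with $\alpha\cdot\beta=0$. Then there is a detecting pair $(\Lambda',W')$, with $\Lambda'$ of index four in $\Lambda$, such that $\dim W'<\dim W$ and the intersection form vanishes identically on $W'$.
\end{lem}

\begin{proof}
Take a standard presentation of $\Lambda$, and send each generator $x$ to $i^{\alpha(x)}j^{\beta(x)}\in Q_8$, with exponents in $\{0,1\}$. By \eqref{eq:form} and \eqref{eq:comm}, the relator is sent to $(-1)^{\alpha\cdot\beta}=1$. We thus have a homomorphism $\phi\colon\Lambda\to Q_8$ whose reduction modulo $\pm1$ is the surjection $(\alpha,\beta)\colon\Lambda\to\F_2^2$. Set
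\[\Lambda'=\ker\alpha\cap\ker\beta=\phi^{-1}(\{\pm1\}),\]
and define $\eps\colon\Lambda'\to\F_2$ by $\phi|_{\Lambda'}=(-1)^\eps$. Let $W'$ be spanned by $\eps$ and the restrictions to $\Lambda'$ of the elements of $W$. Since $\alpha$ and $\beta$ restrict to zero, $\dim W'\leq(\dim W-2)+1$.

To see that $(\Lambda',W')$ is detecting, let $\gamma$ be simple. If $\gamma_\Lambda\in\Lambda'$, then $\gamma_{\Lambda'}=\gamma_\Lambda$, and the restriction of some element of $W$ is nonzero on it. Otherwise $\phi(\gamma_\Lambda)\neq\pm1$, so that $\phi(\gamma_\Lambda)^2=-1$. In this case $\gamma_{\Lambda'}=\gamma_\Lambda^2$ and $\eps(\gamma_{\Lambda'})=1$.

Finally, let $p\colon Y'\to Y$ be the cover corresponding to $\Lambda'<\Lambda$. We have $\eps\cdot\eps=0$, and $p^*\eta\cdot p^*\eta'=4(\eta\cdot\eta')=0$ for all $\eta,\eta'\in H^1(Y,\F_2)$. It remains to show that $\eps\cdot p^*\eta=0$, and by linearity we may assume that $\eta$ is dual to a simple closed curve $c$. The deck group $\F_2^2$ permutes the components of $p^{-1}(c)$ transitively with cyclic stabilizers, so there are two or four components. The class $\eps$ is invariant under the deck group because $\pm1$ is central in $Q_8$, so it takes the same value on all of them. The sum \eqref{eq:transfer} is therefore zero.
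\end{proof}

\subsection{Closed surfaces}\label{subsect:closed}
The quaternion group also supplies a first detecting pair. Let $\Lambda_0$ be the kernel of $\pi_1(S)\to H_1(S,\F_2)$.

\begin{lem}\label{lem:start}
The pair $(\Lambda_0,\Hom(\Lambda_0,\F_2))$ is detecting.
\end{lem}

\begin{proof}
Given a simple $\gamma$, choose a standard presentation as in \eqref{eq:types}. Define $\psi\colon\pi_1(S)\to Q_8$ by
\[\psi(a_1)=\psi(a_g)=i,\qquad\psi(b_1)=\psi(b_g)=j,\]
sending all other generators to $1$. The relator is sent to $[i,j]^2=1$, so $\psi$ is well defined. As $Q_8/\{\pm1\}\cong\F_2^2$, we have $\psi|_{\Lambda_0}=(-1)^\eta$ for some $\eta\in\Hom(\Lambda_0,\F_2)$. In the first case of \eqref{eq:types}, $\psi(\gamma)=\pm i$ and $\gamma_{\Lambda_0}=\gamma^2$. In the second, $\psi(\gamma)=-1$ and $\gamma_{\Lambda_0}=\gamma$. In both cases $\eta(\gamma_{\Lambda_0})=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd} for closed $S$]
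The space $\Hom(\Lambda_0,\F_2)$ contains two independent orthogonal classes: in a standard presentation of $\Lambda_0$, take the classes which are nonzero only on the generator $a_1$ and only on the generator $a_2$, respectively. Lemma \ref{lem:merge} therefore applies to the pair of Lemma \ref{lem:start}. The form vanishes on the subspace it produces, so it can be applied again as long as the dimension is at least two. The dimension drops each time, and it is never zero for a detecting pair. We arrive at a detecting pair $(\Lambda,\{0,\eps\})$.
\end{proof}

\subsection{General surfaces}\label{subsect:general}
We now let $S$ be any of the surfaces in Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:odd} for $S$ with boundary]
The double $D$ of $S$ is closed and orientable, with $\chi(D)=2\chi(S)<0$. It retracts onto $S$, so $\pi_1(S)$ is a subgroup of $\pi_1(D)$, and simple elements of $\pi_1(S)$ are simple in $\pi_1(D)$. Take $\Lambda$ and $\eps$ for $D$, and restrict $\eps$ to $\Lambda\cap\pi_1(S)$. For $\gamma\in\pi_1(S)$, the first power of $\gamma$ in this subgroup is still $\gamma_\Lambda$.
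\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Lambda$ and $\eps$ be as in Theorem \ref{thm:odd}. We first construct a representation of $\Lambda$ with infinite image of the form
\[\theta(\lambda)=\begin{pmatrix}(-1)^{\eps(\lambda)}&t(\lambda)\\0&1\end{pmatrix}\in\GL_2(\Z).\]
We view this matrix as the affine map $u\mapsto(-1)^{\eps(\lambda)}u+t(\lambda)$ of $\Q$.

The group $\Lambda$ is either free on $r\geq2$ generators $x_1,\ldots,x_r$, or has $r\geq4$ generators $x_1,\ldots,x_r$ and one relator. Prescribe rational values $t_s=t(x_s)$. The relator, if there is one, is sent to a translation by a linear function of $(t_1,\ldots,t_r)$. So the vectors which define a homomorphism form a subspace of $\Q^r$ of dimension at least two. If the resulting action fixes a point $u\in\Q$, then $t_s=(1-(-1)^{\eps(x_s)})u$ for all $s$, and these vectors lie on one line through the origin. Choose an integer vector in the subspace and off this line. Then $\theta(\Lambda)$ has no fixed point. It is therefore infinite, since a finite group of affine maps fixes the average of an orbit.

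Let $N\subseteq\ker\eps$ be a normal subgroup of $\pi_1(S)$ of finite index $m$. Then $\theta(N)$ is an infinite group of translations. Moreover,
\begin{equation}\label{eq:kill}
\text{if $\gamma$ is simple and $\gamma^\ell\in N$, then $\theta(\gamma^\ell)=1$.}
\end{equation}
Indeed, $\gamma^\ell$ is a power of $\gamma_\Lambda$. It is an even power because $\eps(\gamma^\ell)=0$ and $\eps(\gamma_\Lambda)=1$, and $\theta(\gamma_\Lambda)$ is a reflection.

Let $\rho\colon\pi_1(S)\to\GL_d(\Z)$ be induced from $\theta$, so that $d=2[\pi_1(S):\Lambda]$. For $\nu\in N$, the matrix $\rho(\nu)$ is block diagonal with blocks $\theta(y^{-1}\nu y)$, where $y$ runs over a set of coset representatives for $\Lambda$ containing $1$. The block with $y=1$ shows that $\rho(N)$ is infinite. If $\gamma$ is simple, then $\gamma^m\in N$ and each $y^{-1}\gamma y$ is simple. By \eqref{eq:kill}, every block of $\rho(\gamma^m)$ is the identity, and so $\rho(\gamma)^m=1$.
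\end{proof}

\subsection{Dimensions of the representations}\label{subsect:dimension}
Starting from a smaller subspace gives an explicit bound, which is not needed elsewhere.

\begin{cor}
If $S$ is closed of genus $g$, then Theorem \ref{thm:main} holds with $d\leq2\cdot4^{2g^2+2g+1}$. If $S=S_{g,n}$ with $n\geq1$, the same bound holds with $2g+n-1$ in place of $g$.
\end{cor}

\begin{proof}
Suppose that $S$ is closed. The classes $\eta$ in the proof of Lemma \ref{lem:start} are invariant under conjugation by $\pi_1(S)$. The group $\Lambda_0$ has index $4^g$, and it is normally generated by the $2g^2+g$ squares and pairwise commutators of the standard generators. So the invariant classes form a detecting subspace of dimension at most $2g^2+g$. Adjoin two independent orthogonal classes to it. At most $2g^2+g+1$ applications of Lemma \ref{lem:merge} are then needed, and each multiplies the index by four. If $n\geq1$, the double of $S$ has genus $2g+n-1$, and intersecting with $\pi_1(S)$ does not increase the index.
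\end{proof}

\section{Homology and finite covers}
The subgroup $N$ constructed above already gives the required cover.

\begin{proof}[Proof of Theorem \ref{thm:homology}]
Keep the notation of the proof of Theorem \ref{thm:main}, and let $S'\to S$ be the regular cover corresponding to $N$. Since $\theta(N)$ is an infinite group of translations, $t|_N$ is a nonzero homomorphism $N\to\Z$. By \eqref{eq:kill}, it vanishes on $\gamma_N$ for every simple $\gamma$. Hence $H_1^s(S',\Z)$ lies in the kernel of a nonzero homomorphism $H_1(S',\Z)\to\Z$, and has infinite index.
\end{proof}

\end{document}
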